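\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\title[A short proof that the SHF is not a GMC]{A short proof that the critical $2d$ Stochastic Heat Flow is not a Gaussian Multiplicative Chaos}
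\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna, Sun and Zygouras proved that the critical $2d$ Stochastic Heat Flow (SHF) is not a Gaussian Multiplicative Chaos (GMC). We give a short proof of their theorem by looking at \emph{large} distances. One application of the Cauchy--Schwarz inequality to the known third moment formula shows that the centered three-point function of the SHF has Gaussian decay in the longest side of the triangle formed by the points. For an obtuse triangle, this decay is too fast for a GMC.
\end{abstract}

\maketitle

\section{Introduction}

The critical $2d$ Stochastic Heat Flow (SHF) of Caravenna, Sun and Zygouras \cite{CSZ23a} is a family of random measures which gives a meaning to the equation
\begin{equation}\label{eq:SHE}
	\partial_t u = \tfrac12 \Delta u + \beta \, \xi \, u \qquad \text{on } (0,\infty)\times\R^2 \,,
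\end{equation}
driven by a space-time white noise $\xi$, when the coupling $\beta$ is critically renormalised. Since the noise acts multiplicatively, one may suspect that these measures are exponentials of Gaussian fields, that is, instances of Gaussian Multiplicative Chaos (GMC). The same authors showed in \cite{CSZ23b} that they are not.

In this paper we prove that theorem by a different and much shorter argument. The point is that \emph{at three distant points, the correlations of the SHF and of a GMC can differ on the exponential scale}, so that crude bounds suffice to tell them apart.

\subsection{Reminder: the SHF with flat initial data}

Discretising \eqref{eq:SHE} leads to the point-to-point partition functions of a directed polymer on $\Z^2$. By \cite{CSZ23a}, when the disorder strength lies in a critical window indexed by $\theta\in\R$, these partition functions converge under diffusive rescaling to random measures $\scrZ^\theta_{s,t}(\dd x,\dd y)$ on $\R^2\times\R^2$, which form the SHF. We use the normalisation of \cite{CSZ23a,CSZ23b}. As in \cite{CSZ23b}, the object to be compared with GMC is the marginal
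\[
	\scrZ^\theta_t(\dd x) := \scrZ^\theta_{0,t}(\dd x,\R^2) \,.
\]
Its mean is $\frac12\,\dd x$. Setting $\overline{\scrZ}(\dd x) := 2\,\scrZ^\theta_t(\dd x) - \dd x$, we define the centered correlation functions $K^{(2)}$ and $K^{(3)}$, which depend on $t$ and $\theta$, by
\begin{equation}\label{eq:kernels}
	\bbE\Big[\prod_{i=1}^h \overline{\scrZ}(\varphi_i)\Big]
	= \int_{(\R^2)^h} K^{(h)}(z_1,\ldots,z_h) \prod_{i=1}^h \varphi_i(z_i)\,\dd z_i \,,
	\qquad \varphi_i\in C_c(\R^2) \,.
\end{equation}
The formulas for these two functions, stated in Section~\ref{sec:SHF}, are all that we need to know about the SHF besides its mean.

\subsection{Main result I: the SHF is not a GMC}

The first sentence of the next statement is \cite[Theorem~1.2]{CSZ23b}. The second is implicit in \cite[Theorem~1.3]{CSZ23b}, and we include it to show that working at large distances does not forfeit the local conclusion. GMC is defined in Section~\ref{sec:GMC}.

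\begin{theorem}\label{thm:main}
For every $t>0$ and $\theta\in\R$, the random measure $\scrZ^\theta_t$ does not have the law of a GMC. Neither does its restriction to any non-empty open subset of $\R^2$.
\end{theorem}

\subsection{Main result II: decay of the three-point function}

We deduce Theorem~\ref{thm:main} from the following upper bound, which we have not found in the literature. For $\bz=(z_1,z_2,z_3)\in(\R^2)^3$, let $D(\bz):=\max_{i,j}|z_i-z_j|$.

\begin{theorem}[Gaussian decay]\label{thm:decay}
For every $t>0$, $\theta\in\R$, $\bz\in(\R^2)^3$ and $R\ge1$,
\begin{equation}\label{eq:decay}
	K^{(3)}(R\bz) \,\le\, \exp\Big(-(R^2-1)\,\frac{D(\bz)^2}{2t}\Big)\, K^{(3)}(\bz) \,.
\end{equation}
\end{theorem}

Here is why this settles the matter. If the SHF were a GMC, it would satisfy
\[
	K^{(3)}(z_1,z_2,z_3) \,\ge\, K^{(2)}(z_1,z_2)\,K^{(2)}(z_2,z_3) \,.
\]
Dilate the triangle by a large factor $R$. The right side decays exponentially in $R^2/2t$ at rate $|z_1-z_2|^2+|z_2-z_3|^2$, and the left side at rate at least $|z_1-z_3|^2$. So the inequality fails \emph{as soon as the angle at $z_2$ is obtuse}.

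\subsection{Background}

The covariance of the SHF goes back to Bertini and Cancrini \cite{BC98}. The third moment was computed in \cite{CSZ19} and the higher ones in \cite{GQT21}.

The closest work is \cite{CSZ23b}, from which we take the idea of testing the identity \eqref{eq:3-2} between the second and third moments of a GMC. That paper gives two proofs, both through strict \emph{lower} bounds on moments of the SHF. The first evaluates the third moment diagrams by induction, rewrites products of two and three covariances as series of the same shape through a lattice approximation, and compares the series term by term. The second passes to the mollified equation, applies the Gaussian correlation inequality, and obtains a strict gain from the asymptotics of a conditioned second moment. None of these steps is needed here. In return, we do not recover those lower bounds \cite[Theorems~1.3 and~1.5]{CSZ23b}.

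Ganguly and Nam \cite{GN25} read the moment diagrams as Gaussian free fields on weighted graphs, and showed in this way that the correlation functions do not increase under dilations. We view the diagrams in the same way, and Theorem~\ref{thm:decay} can be seen as a quantitative form of their monotonicity for the centered three-point function. What we add is the rate, and its use on obtuse triangles. The main result of \cite{GN25}, a doubly exponential lower bound on high moments, is also incompatible with a GMC having the covariance of the SHF, but it is far harder than what is needed for this purpose.

Other results help to explain why small scales are a delicate place to look for a discrepancy. The moments of the mass of a small ball agree with log-normal ones up to constant factors \cite{LZ24,LX26}, and the logarithm of this mass obeys a central limit theorem \cite{GT26}. We also mention that a conditional GMC structure does exist on path space \cite{CT25}, and that the centered logarithm of the mollified SHF has recently been shown to converge to a non-Gaussian field \cite{BCC26}.

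\subsection{Future perspectives}

Our proof shows that $K^{(3)}$ is smaller than the value \eqref{eq:3-2} predicted by GMC on a set of positive measure. By \cite[Theorem~1.3]{CSZ23b}, it is larger on average when the three points range over a ball. Thus that inequality has no pointwise version, and it would be interesting to know where the sign changes.

\subsection{Organization of the paper}

Sections~\ref{sec:SHF} and~\ref{sec:GMC} collect known facts on the moments of the SHF and of GMC. Theorem~\ref{thm:decay} is proved in Section~\ref{sec:decay} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Second and third moments of the SHF}\label{sec:SHF}

From now on $t>0$ and $\theta\in\R$ are fixed. With $\gamma$ denoting Euler's constant, let
\[
	g_s(x) := \frac{1}{2\pi s}\,\rme^{-\frac{|x|^2}{2s}} \,, \qquad
	G_\theta(s) := \int_0^\infty \frac{\rme^{(\theta-\gamma)u}\,u\,s^{u-1}}{\Gamma(u+1)}\,\dd u \,>\,0 \,.
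\]
The following formulas are those of \cite[Theorems~1.2 and~1.4]{CSZ19}; see also \cite{GQT21}. They are obtained there as limits of polymer moments, and they pass to the SHF by the higher moment bounds of \cite[Section~6]{CSZ23a}. We write them with the constants given in \cite[Section~2]{CSZ23b}, where a power of $2$ is corrected. Only the positivity of these constants and of $G_\theta$ will matter.

\begin{theorem}[Moment formulas \cite{CSZ19}]\label{thm:moments}
Relation \eqref{eq:kernels} holds for $h=2,3$ with the non-negative, locally integrable functions
\begin{align}
	\label{eq:K2}
	K^{(2)}(z_1,z_2) &= 2\pi \iint\limits_{0<s<u<t} g_s(z_1-z_2)\,G_\theta(u-s)\,\dd s\,\dd u \,, \\
	\label{eq:K3}
	K^{(3)}(\bz) &= \sum_{m=2}^\infty 2^{m-1}(2\pi)^m
	\big\{\cI_m(z_1,z_2,z_3)+\cI_m(z_2,z_3,z_1)+\cI_m(z_3,z_1,z_2)\big\} \,.
\end{align}
Here
\begin{equation}\label{eq:Im}
	\cI_m(\bz) := \idotsint\limits_{0<a_1<b_1<\cdots<a_m<b_m<t}
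	\bg_{\vec a,\vec b}(\bz) \prod_{\ell=1}^m G_\theta(b_\ell-a_\ell)\,\dd a_\ell\,\dd b_\ell \,,
\end{equation}
and the \emph{diagram} $\bg_{\vec a,\vec b}$ is the Gaussian integral
\begin{equation}\label{eq:diagram}
\begin{split}
	\bg_{\vec a,\vec b}(\bz) := \int_{(\R^2)^{2m}}
	& g_{\frac{a_1}{2}}(x_1-z_1)\, g_{\frac{a_1}{2}}(x_1-z_2)\, g_{\frac{a_2}{2}}(x_2-z_3)
	\prod_{\ell=1}^m g_{\frac{b_\ell-a_\ell}{4}}(y_\ell-x_\ell) \\
	& \times \prod_{\ell=2}^m g_{\frac{a_\ell-b_{\ell-1}}{2}}(x_\ell-y_{\ell-1})
	\prod_{\ell=3}^m g_{\frac{a_\ell-b_{\ell-2}}{2}}(x_\ell-y_{\ell-2}) \ \dd\vec x\,\dd\vec y \,.
\end{split}
\end{equation}
\end{theorem}

\section{GMC and its three-point function}\label{sec:GMC}

\subsection{Definition}

We follow \cite[Section~3]{CSZ23b}. Let $U\subseteq\R^2$ be open and let $\mu$ be a locally finite measure on $U$. Let $X_\eps$ be centered Gaussian fields on $U$ with continuous covariances $k_\eps$, which converge as $\eps\downarrow0$ to a locally integrable kernel $k\colon U^2\to\R\cup\{+\infty\}$, locally uniformly as maps into the extended real line. Thus $\{k<\infty\}$ is an open set of full Lebesgue measure in $U^2$, and $k_\eps\to k$ uniformly on its compact subsets. A random measure $\scrM$ is a \emph{GMC} if, for some such data, it is the limit in law, in the vague topology, of
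\[
	\scrM_\eps(\dd x) := \rme^{X_\eps(x)-\frac12 k_\eps(x,x)}\,\mu(\dd x) \,.
\]
As in \cite[Section~3.2]{CSZ23b}, it is understood that no mass is lost: $\bbE[\scrM(\dd x)]=\mu(\dd x)$.

\subsection{Moments}

The only property of GMC that we use is the standard formula below, for $h\le3$, so any other construction which obeys it is ruled out as well. The formula is taken as known in \cite{CSZ23b}. For completeness we give the usual Cameron--Martin argument; see \cite{RV14,Sha16} for this point of view.

\begin{lemma}[Moments of GMC]\label{lem:GMC}
Let $\varphi_1,\ldots,\varphi_h\in C_c(U)$ be non-negative, with $k<\infty$ on $\operatorname{supp}\varphi_i\times\operatorname{supp}\varphi_j$ for all $i\ne j$. Then
\[
	\bbE\Big[\prod_{i=1}^h \scrM(\varphi_i)\Big]
	= \int_{U^h} \prod_{i<j}\rme^{k(z_i,z_j)} \prod_{i=1}^h \varphi_i(z_i)\,\mu(\dd z_i) \,.
\]
\end{lemma}

\begin{proof}
The case $h=1$ holds by assumption, and it makes $\scrM_\eps(\varphi_1)$ uniformly integrable along any sequence $\eps\downarrow0$. Weighting by $\rme^{X_\eps(x)-\frac12k_\eps(x,x)}$ shifts $X_\eps$ by $k_\eps(x,\cdot)$, so for $0<L<\infty$
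\[
	\bbE\Big[\scrM_\eps(\varphi_1)\Big(L\wedge\prod_{j\ge2}\scrM_\eps(\varphi_j)\Big)\Big]
	= \int_U \varphi_1(x)\,\bbE\Big[L\wedge\prod_{j\ge2}\scrM_\eps\big(\rme^{k_\eps(x,\cdot)}\varphi_j\big)\Big]\,\mu(\dd x) \,.
\]
Let $\eps\downarrow0$. On the left we use uniform integrability, and on the right bounded convergence together with the uniform convergence of $\rme^{k_\eps(x,\cdot)}\varphi_j$. Then let $L\uparrow\infty$ and apply the case $h-1$.
\end{proof}

\subsection{The identity to be disproved}

Suppose that the restriction of $\scrZ^\theta_t$ to $U$ has the law of a GMC, and write $K_{ij}:=K^{(2)}(z_i,z_j)$. Comparing Lemma~\ref{lem:GMC} with \eqref{eq:kernels}, we get $\mu(\dd x)=\frac12\,\dd x$ and, Lebesgue almost everywhere,
\[
	1+K_{12}=\rme^{k(z_1,z_2)} \,, \qquad
	1+K_{12}+K_{13}+K_{23}+K^{(3)}(\bz)=\prod_{i<j}\rme^{k(z_i,z_j)} \,.
\]
Eliminating $k$ shows that, for almost every $\bz\in U^3$,
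\begin{equation}\label{eq:3-2}
	K^{(3)}(\bz) = K_{12}K_{23}+K_{12}K_{13}+K_{13}K_{23}+K_{12}K_{13}K_{23} \,.
\end{equation}

\section{Proof of Theorem~\ref{thm:decay}: upper bound via Cauchy--Schwarz}\label{sec:decay}

By \eqref{eq:K3}--\eqref{eq:Im}, $K^{(3)}$ is a mixture of diagrams with positive weights which do not depend on $\bz$. Since $D(\bz)$ is symmetric in the three points, it suffices to prove \eqref{eq:decay} with $K^{(3)}$ replaced by a single diagram $\bg=\bg_{\vec a,\vec b}$.

Regard the variables $z_i,x_\ell,y_\ell$ in \eqref{eq:diagram} as vertices, and each factor $g_s(v-v')$ as an edge $e$ with \emph{length} $s_e:=s$ and \emph{increment} $\nabla_e:=v-v'$; see Figure~\ref{fig:path}. With $\bw:=(\vec x,\vec y)$, the integrand is a constant multiple of $\rme^{-Q(\bz,\bw)}$, where $Q$ is the quadratic form
\[
	Q(\bz,\bw) := \sum_e \frac{|\nabla_e|^2}{2s_e} \,.
\]
The graph is connected, so $Q(0,\cdot)$ is positive definite. Completing the square in $\bw$ gives
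\begin{equation}\label{eq:gauss}
	\bg(\bz)=\bg(0)\,\rme^{-q(\bz)} \,, \qquad\text{where}\quad
	q(\bz):=\min_{\bw}Q(\bz,\bw) \quad\text{satisfies}\quad q(R\bz)=R^2q(\bz) \,.
\end{equation}

\emph{Any two of $z_1,z_2,z_3$ are joined by a path of length at most $t$.} Indeed, the path $z_1,x_1,z_2$ has length $a_1<t$, while for $i=1,2$ the path $z_i,x_1,y_1,x_2,z_3$ has length
\[
	\frac{a_1}{2}+\frac{b_1-a_1}{4}+\frac{a_2-b_1}{2}+\frac{a_2}{2} \,\le\, a_2 \,<\, t \,.
\]
By Cauchy--Schwarz along such a path $P$ from $z_i$ to $z_j$, for every $\bw$,
\[
	|z_i-z_j|^2 \,\le\, \Big(\sum_{e\in P}|\nabla_e|\Big)^2
	\,\le\, \Big(\sum_{e\in P}s_e\Big)\Big(\sum_{e\in P}\frac{|\nabla_e|^2}{s_e}\Big)
	\,\le\, 2t\,Q(\bz,\bw) \,.
\]
Hence $q(\bz)\ge D(\bz)^2/2t$. Since $\bg(R\bz)=\rme^{-(R^2-1)q(\bz)}\,\bg(\bz)$ by \eqref{eq:gauss}, the bound follows. \qed

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
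\coordinate (z1) at (0,1.6);
\coordinate (z2) at (0,0.2);
\coordinate (z3) at (0,-1.2);
\coordinate (x1) at (1.8,0.9);
\coordinate (y1) at (3.2,0.9);
\coordinate (x2) at (5,-0.4);
\coordinate (y2) at (6.4,-0.4);
\coordinate (x3) at (8.2,0.9);
\coordinate (y3) at (9.6,0.9);
\coordinate (x4) at (11.4,-0.4);
\coordinate (y4) at (12.8,-0.4);
\draw[gray] (z2)--(x1);
\draw[gray] (x2)--(y2)--(x3)--(y3)--(x4)--(y4);
\draw[gray] (y1)--(x3);
\draw[gray] (y2)--(x4);
\draw[line width=1.6pt] (z1)--(x1)--(y1)--(x2)--(z3);
\foreach \p in {z1,z2,z3,x1,y1,x2,y2,x3,y3,x4,y4} \fill (\p) circle (2.4pt);
\node[left] at (z1) {$z_1$};
\node[left] at (z2) {$z_2$};
\node[left] at (z3) {$z_3$};
\node[above] at (x1) {$x_1$};
\node[above] at (y1) {$y_1$};
\node[below] at (x2) {$x_2$};
\node[below] at (y2) {$y_2$};
\node[above] at (x3) {$x_3$};
\node[above] at (y3) {$y_3$};
\node[below] at (x4) {$x_4$};
\node[below] at (y4) {$y_4$};
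\end{tikzpicture}
\caption{The graph of \eqref{eq:diagram} for $m=4$. The thick path from $z_1$ to $z_3$ is present for every $m\ge2$ and has length less than $t$.}
\label{fig:path}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}: contradiction via obtuse triangles}\label{sec:main}

\subsection{The whole plane}\label{sec:plane}

Suppose that $\scrZ^\theta_t$ has the law of a GMC, so that \eqref{eq:3-2} holds almost everywhere in $(\R^2)^3$. The condition
\begin{equation}\label{eq:obtuse}
	A:=|z_1-z_2|^2+|z_2-z_3|^2 \,<\, |z_1-z_3|^2=:B
\end{equation}
defines a non-empty open set. As $K^{(3)}$ is locally integrable and dilations preserve null sets, we can pick $\bz$ in this set such that
\begin{equation}\label{eq:good}
	K^{(3)}(\bz)<\infty \qquad\text{and}\qquad \text{\eqref{eq:3-2} holds at $n\bz$ for every $n\in\N$.}
\end{equation}
Choose $\tau\in(0,t)$ so close to $t$ that $A/\tau<B/t$. Restricting the integral in \eqref{eq:K2} to $s>\tau$ gives
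\[
	K^{(2)}(x,y) \,\ge\, c\,\rme^{-\frac{|x-y|^2}{2\tau}} \,, \qquad
	c:=\iint\limits_{\tau<s<u<t}\frac{G_\theta(u-s)}{s}\,\dd s\,\dd u \,>\,0 \,.
\]
All terms in \eqref{eq:3-2} are non-negative. Keeping only the first and applying Theorem~\ref{thm:decay}, we obtain for every $n\in\N$
\[
	c^2\,\rme^{-n^2\frac{A}{2\tau}}
	\,\le\, K^{(2)}(nz_1,nz_2)\,K^{(2)}(nz_2,nz_3)
	\,\le\, K^{(3)}(n\bz)
	\,\le\, \rme^{-(n^2-1)\frac{B}{2t}}\,K^{(3)}(\bz) \,.
\]
This is false for large $n$. Hence $\scrZ^\theta_t$ is not a GMC. \qed

\subsection{Open subsets}

Now suppose only that the restriction of $\scrZ^\theta_t$ to a non-empty open set $U$ has the law of a GMC, so that \eqref{eq:3-2} holds almost everywhere in $U^3$. The kernels are translation invariant, so we may assume that $0\in U$. By Fubini's theorem there is a $\bz$ satisfying \eqref{eq:obtuse} such that, for almost every sufficiently small $\lambda>0$, the identity \eqref{eq:3-2} holds at $\sqrt\lambda\,\bz$ and all the kernels in it are finite.

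By \eqref{eq:K2} and \eqref{eq:gauss}, the functions $\lambda\mapsto K^{(2)}(\sqrt\lambda\,z_i,\sqrt\lambda\,z_j)$ and $\lambda\mapsto K^{(3)}(\sqrt\lambda\,\bz)$ are Laplace transforms of positive measures on $[0,\infty)$. They are finite for arbitrarily small $\lambda$, hence finite and real analytic on $(0,\infty)$. Therefore \eqref{eq:3-2} holds at $\sqrt\lambda\,\bz$ for \emph{all} $\lambda>0$. In particular $\bz$ satisfies both \eqref{eq:obtuse} and \eqref{eq:good}, which Section~\ref{sec:plane} showed to be impossible. \qed

\end{document}
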